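\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}

\def \IN {\mathbb N}
\def \Can {2^{\IN}}
\def \EC {{\rm EC}}
\def \bS {{\bf \Sigma}^0}
\def \bP {{\bf \Pi}^0}
\def \lec {\leq_W^c}
\def \eqc {\equiv_W^c}

\newcommand{\qq}{\phantom{.}\hfill$\Box$\medskip}
\newcommand{\pproof}{\noindent{\bf Proof:} }

\title{\bf The Radon-Nikodym operator and the degrees of linear problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hoyrup, Rojas and Weihrauch proved that finding a Radon-Nikodym derivative can be exactly as hard as the operator $\EC$, which turns enumerations into characteristic functions. We determine the possible degrees of linear problems in general. Relative to a suitable oracle, every closed linear operator between separable Banach spaces is Weihrauch equivalent to a transfinite iterate $\EC^\alpha$. The same holds for every bounded affine Borel operator on a Borel set of probability measures that is closed under countable mixtures. For linear equations, $\alpha$ is a classical rank from functional analysis and the reduction is explicit. Without any oracle, every computable successor ordinal $\alpha$ is realized by a computable equation in $\ell_1$, and solving such equations uniformly is equivalent to unique choice on Baire space. We also show that the oracle cannot be omitted from the general classification.
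\end{abstract}

\section{Introduction}\label{sec1}

Many existence theorems of analysis say that a linear equation has exactly one solution. In the Radon-Nikodym theorem the unknown is a function $h\in L^1(\lambda)$, and the data are the numbers $\mu(E)=\int_Eh\,{\rm d}\lambda$ for $E$ in a generating ring. The difficulty of finding $h$ is known. Write $f\leq_Wg$ if $f$ can be computed with one call to $g$, and let $\EC$ be the problem of deciding a set of natural numbers that is given by an enumeration.

\begin{theorem}[Hoyrup, Rojas, Weihrauch \cite{HRW12}]\label{thrw}
On every computable measurable space the operator ${\rm RN}:(\lambda,\mu)\mapsto {\rm d}\mu/{\rm d}\lambda$ satisfies ${\rm RN}\leq_W\EC$. On a suitable space ${\rm RN}\equiv_W\EC$.
\end{theorem}

The operator $\EC$ occurs throughout linear analysis. By the First Main Theorem of Pour-El and Richards \cite{PR89}, a closed operator that is computable on a dense sequence preserves computability if and only if it is bounded. Brattka \cite{Bra99,Bra05} showed that in the unbounded case $\EC$ reduces to the operator. These results describe the first step above the computable problems. They do not say what lies beyond it, and the problem list in \cite{PR89} asks for a finer analysis in terms of degrees of unsolvability.

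Here we ask which degrees a linear problem can have. For nonlinear problems the Weihrauch lattice is very complicated \cite{BGP21}. For linear ones we show that the degrees are the iterates of $\EC$ and nothing else. For a countable ordinal $\alpha$ let $\EC^\alpha$ be the $\alpha$-th iterate, and let $\eqc$ denote Weihrauch equivalence relative to some oracle.

\begin{theorem}\label{tmain}\hfill
\begin{enumerate}
\item Let $S:Z\to X$ be an injective bounded operator between separable Banach spaces. Then $S^{-1}\eqc\EC^\alpha$, where $\alpha$ is the rank of $S$ (Definition~\ref{drank}). Consequently every closed operator between separable Banach spaces is equivalent to some $\EC^\alpha$.
\item Let $C$ be a nonempty bounded Borel subset of a separable Banach space that is closed under countable convex combinations. Let $T$ be a bounded affine Borel map from $C$ to a separable Banach space. Then $T\eqc\EC^\alpha$, where $\alpha$ is least such that $T$ is $\bS_{1+\alpha}$-measurable.
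\end{enumerate}
\end{theorem}

Thus the gap between the computable problems and $\EC$ is the first of a transfinite sequence of gaps, and the degree of a linear problem is determined by its Borel class. The second part covers the Radon-Nikodym operator for a fixed reference measure, the Lebesgue decomposition, the ergodic decomposition and integration of bounded Borel functions.

Section~\ref{sec2} defines the iterates of $\EC$ and lists the results that we quote. Section~\ref{sec3} introduces the two kinds of linear problems, and Section~\ref{sec4} contains the upper bounds.

In Section~\ref{sec5} we prove the lower bound for equations. The proof is a direct construction based on a telescoping identity.

In Section~\ref{sec6} we prove the lower bound for affine operators. We mix countably many hard instances with generic weights, and then apply a game argument of Lutz \cite{Lut23}.

Section~\ref{sec7} gives examples, most of them without an oracle. For every computable successor ordinal $\alpha$ there is a computable equation in $\ell_1$ whose unique solution has Turing degree ${\bf 0}^{(\alpha)}$. We also give a computable equation for which the oracle in Theorem~\ref{tmain} is necessary. Related work is discussed in Section~\ref{sec8}.

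\section{Reducibility and the Iterates of EC}\label{sec2}

We work with representations \cite{Wei00,BGP21}. In a separable metric space with a fixed dense sequence $(d_i)_i$, a name of $x$ is a list of indices $i_j$ such that $d_{i_j}$ is within $2^{-j}$ of $x$. Names are coded as elements of $\Can$. A realizer of a function $f$ transforms every name of a point $x\in{\rm dom}(f)$ into a name of $f(x)$. Continuous functions have continuous realizers.

We have $f\leq_Wg$ if there are computable partial maps $H,K$ such that $p\mapsto K(p,G(H(p)))$ realizes $f$ whenever $G$ realizes $g$. The reduction is {\em strong} if $K$ does not use $p$. If $H$ and $K$ are only required to be continuous, we write $f\lec g$. This is the same as reducibility relative to some oracle.

For the Borel classes $\bS_\xi$ and $\bP_\xi$ see \cite{Kec95}. A function is {\em $\bS_\xi$-measurable} if the preimage of every open set is $\bS_\xi$ in its domain. For each countable $\xi\geq1$ fix a $\bS_\xi$-complete set $U_\xi\subseteq\Can$. We regard $p\in\Can$ as a sequence $\langle p_0,p_1,\ldots\rangle$ of elements of $\Can$.

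\begin{definition}\label{dec}
Let $\EC^0$ be the identity on $\Can$. For a countable ordinal $\alpha\geq1$ fix a nondecreasing sequence $(\beta_k)_k$ with $\sup_k(\beta_k+1)=\alpha$, and define $\EC^\alpha:\Can\to\Can$ by
\[\EC^\alpha(p)(k)=1\iff p_k\in U_{1+\beta_k}\,.\]
For computable $\alpha$ we take a computable sequence $(\beta_k)_k$ and the standard effectively complete sets.
\end{definition}

Then $\EC^1\equiv_W\EC$, and $\EC^n$ is equivalent to taking $n$ successive limits \cite{Bra05}. We write $z^{(\alpha)}$ for the $\alpha$-th Turing jump of $z\in\Can$ and $\Phi_e$ for the $e$-th Turing functional. The first fact below is the usual correspondence between the Borel and the hyperarithmetical hierarchy \cite{AK00,Kih15}.

\begin{fact}\label{fjump}
For every countable $\alpha$ there is an oracle $z_\alpha$, computing a well-order of type $\alpha$, relative to which $\EC^\alpha$ is Weihrauch equivalent to $p\mapsto(z_\alpha\oplus p)^{(\alpha)}$. For computable $\alpha$ no oracle is needed.
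\end{fact}

In particular the degrees of the $\EC^\alpha$ increase strictly with $\alpha$. The next three facts are used only in Section~\ref{sec6}, together with Borel determinacy \cite{Mar75}.

\begin{fact}[MacIntyre \cite{Mac77}]\label{fgen}
If the ordinal $\beta$ is computable from $z$, then $(z\oplus G)^{(\beta)}\equiv_Tz^{(\beta)}\oplus G$ for comeager many $G\in\Can$.
\end{fact}

\begin{fact}[Shore, Slaman \cite{SS99}]\label{fss}
Let $\alpha\geq1$ be computable from $c$, and suppose $s\not\leq_Tc^{(\beta)}$ for all $\beta<\alpha$. Then there is $g\in\Can$ with $(c\oplus g)^{(\alpha)}\leq_Ts\oplus c\oplus g$.
\end{fact}

\begin{fact}[Louveau, Saint-Raymond \cite{LS87}]\label{flsr}
Let $A,A'$ be disjoint Borel sets in a Polish space, and suppose that no $\bS_\xi$ set contains $A$ and misses $A'$. Then there is a continuous $\varphi:\Can\to A\cup A'$ with $\varphi^{-1}(A')=U_\xi$.
\end{fact}

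\section{Linear Problems}\label{sec3}

All Banach spaces are real and separable. Their dense sequences are closed under rational linear combinations, and we call the terms of these sequences {\em rational vectors}.

Let $S:Z\to X$ be injective and bounded. The problem $S^{-1}$ is to find $z\in Z$ from a name of $Sz\in X$. Two other problems reduce to this form.
\begin{itemize}
\item If $A$ is a closed operator, let $Z$ be its graph and $S$ the first projection. Then $S^{-1}(x)=(x,Ax)$, so $A\eqc S^{-1}$.
\item If $S$ is not injective and any solution is acceptable, replace $Z$ by $Z/\ker S$. The degree does not change, since by the Bartle-Graves theorem the quotient map has a continuous section.
\end{itemize}

The following construction goes back, in dual form, to the derived sets of Banach \cite{Ban32}. Saint-Raymond \cite{SR76} used such a transfinite sequence to compute Borel classes.

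\begin{definition}\label{drank}
Let $B$ be the closed unit ball of $Z$. Define topologies $\tau_\beta$ on $Z$ for countable $\beta$ as follows.
\begin{enumerate}
\item $\tau_0$ is given by the norm $z\mapsto\|Sz\|$.
\item Let $K_\beta$ be the $\tau_\beta$-closure of $B$, and let $q_\beta$ be the norm with closed unit ball $K_\beta$. Then $\tau_{\beta+1}$ is given by $q_\beta$.
\item For a limit ordinal $\beta$, $\tau_\beta$ is generated by the $\tau_\gamma$ with $\gamma<\beta$.
\end{enumerate}
The {\em rank} of $S$ is the least $\alpha$ such that $\tau_\alpha$ is the norm topology of $Z$.
\end{definition}

Since $B\subseteq K_\beta$, every $\tau_\beta$ is at most as fine as the norm topology. Hence $B$ and its closure $K_\beta$ are $\tau_\beta$-bounded. It follows that $q_\beta$ is indeed a norm and that $\tau_\beta\subseteq\tau_{\beta+1}$. All the $\tau_\beta$ are locally convex, metrizable and separable.

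\begin{lemma}\label{lrank}
The rank of $S$ exists. It is $0$ or a countable successor ordinal.
\end{lemma}

\pproof The $K_\beta$ form a decreasing sequence of closed subsets of $Z$, so $K_{\beta+1}=K_\beta$ for some countable $\beta$. Then $B$ is $q_\beta$-dense in $K_\beta$. For $z\in K_\beta$ choose $z_i\in2^{-i}B$ successively with $z-z_0-\ldots-z_i\in2^{-i-1}K_\beta$. The series $\sum z_i$ converges in $Z$, and its sum must be $z$. So $K_\beta\subseteq2B$, and $\tau_{\beta+1}$ is the norm topology. If $B$ is a $\tau_\beta$-neighborhood of $0$ for a limit $\beta$, it is a $\tau_\gamma$-neighborhood for some $\gamma<\beta$.
\qq

If $Z$ is reflexive, then $S(B)$ is weakly compact, so $K_0=B$ and the rank is at most $1$. The rank is also at most $1$ for the Radon-Nikodym equation
\[S:L^1(\lambda)\to\ell_1\,,\qquad Sh=\Big(2^{-i}\int_{E_i}h\,{\rm d}\lambda\Big)_i\,,\]
where $(E_i)_i$ lists a generating ring. Indeed, $\|h\|_1$ is the supremum of the $\tau_0$-continuous functionals $\int_Eh-\int_{E'}h$ over disjoint ring sets $E,E'$, so again $K_0=B$.

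Not every operator of measure theory is an inverse of this kind. The Lebesgue decomposition, for instance, is defined on all finite measures, and these form a nonseparable set in the variation norm. Such operators are covered by the next definition.

\begin{definition}\label{daff}
An {\em affine operator} is a map $T:C\to Y$ as in Theorem~\ref{tmain}(2). Its {\em level} is the least $\alpha$ such that $T$ is $\bS_{1+\alpha}$-measurable.
\end{definition}

The level exists because $T$ is Borel and $Y$ is second countable. An affine operator commutes with countable convex combinations. To see this, write $\sum_ka_kx_k$ as $\sum_{k<n}a_kx_k+b_nx_n'$ with $x'_n\in C$ and $b_n\to0$, and use that $T$ is bounded.

A measure of mass at most $1$ can be identified with the vector in $\ell_1$ formed by $\mu(\Omega)$ and the numbers $2^{-i}\mu(E_i)$. This gives the representation of finite measures in \cite{HRW12}. On a compact metric space one can instead use the integrals of a dense sequence of continuous functions. For a positively homogeneous operator the bound on the mass is no restriction, since the input can be rescaled.

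\section{The upper bound}\label{sec4}

\begin{theorem}\label{tup}
If $T$ is an affine operator of level $\alpha$, then $T\lec\EC^\alpha$. If $S$ has rank $\alpha$, then $S^{-1}\lec\EC^\alpha$.
\end{theorem}

\pproof First we recall why every $\bS_{1+\alpha}$-measurable $f$ reduces to $\EC^\alpha$ (cf.\ \cite{Bra05}). This is clear for $\alpha=0$. Let $\alpha\geq1$ and consider a basic open ball. The set of names of those $x$ for which $f(x)$ lies in the ball is a countable union of relatively $\bP_{1+\beta}$ sets with $\beta<\alpha$. Each of these sets can be decided by one question to $U_{1+\beta_k}$, for any sufficiently large $k$. So one application of $\EC^\alpha$ decides all of them, for all balls. From the answers we enumerate the balls containing $f(x)$, and this yields a name of $f(x)$.

It remains to show that $S^{-1}$ is $\bS_{1+\alpha}$-measurable. We show by induction that every $\tau_\beta$-open set is $\bS_{1+\beta}$ with respect to $\tau_0$. If this holds for $\beta$, then $K_\beta$ is $\bP_{1+\beta}$. Every $\tau_{\beta+1}$-open set is a countable union of sets $d+\varepsilon K_\beta$, so it is $\bS_{1+\beta+1}$. For a limit $\beta$, every $\tau_\beta$-open set is a countable union of sets that are open in earlier topologies. Now take $\beta=\alpha$.
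\qq

For $\alpha=0$ this already proves Theorem~\ref{tmain}. In the next two sections $\alpha\geq1$.

\section{The lower bound for equations}\label{sec5}

We construct a solution that records the truth values of countably many Borel statements about $p\in\Can$, while the right-hand side of the equation depends continuously on $p$. The statements are organized as follows.

\begin{definition}\label{dforest}
A {\em forest} is a set of nonempty finite sequences of natural numbers, called nodes, that is closed under nonempty prefixes and has no infinite branch. Every node $\nu$ is either a {\em leaf}, or is {\em inner} and has all the children $\nu m$, $m\in\IN$. All sequences $(k)$ of length one are inner nodes, called {\em roots}. Every node carries a set $P_\nu\subseteq\Can$ such that
\begin{enumerate}
\item $P_\nu$ is clopen if $\nu$ is a leaf,
\item $P_\nu,P_{\nu0},P_{\nu1},\ldots$ is a partition of $\Can$ if $\nu$ is inner (empty pieces are allowed).
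\end{enumerate}
For inner $\nu$ let $m_\nu(p)=m$ if $p\in P_{\nu m}$, and $m_\nu(p)=\infty$ if $p\in P_\nu$.
\end{definition}

\begin{lemma}\label{lforest}
Let $P_k$ be $\bP_{1+\beta_k}$ for $k\in\IN$. There is a forest with $P_{(k)}=P_k$ whose inner nodes carry ordinals $\beta_\nu$, with $\beta_{(k)}=\beta_k$, that decrease strictly along branches. The forest can be computed from Borel codes of the $P_k$.
\end{lemma}

\pproof Assign height $-1$ to clopen sets and height $\beta$ to $\bP_{1+\beta}$ sets. We claim that the complement of a set $P$ of height $\beta\geq0$ is a countable disjoint union of sets of smaller height (cf.\ \cite[22.21]{Kec95}). It is a union of sets $Q_m$ of smaller height, hence the disjoint union of the sets $Q_m\cap\bigcap_{l<m}(\Can\setminus Q_l)$. By induction each $\Can\setminus Q_l$ is a disjoint union of sets whose height is at most that of $Q_l$. Expanding, we partition $\Can\setminus P$ into finite intersections of sets of height less than $\beta$. These intersections again have height less than $\beta$.

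Take these sets as the children of $P$, and repeat. Every step is an operation on Borel codes that does not consult the ordinals. So the construction is computable by effective transfinite recursion.
\qq

List the nodes of a forest without repetition as $\nu_0,\nu_1,\ldots$, each node after its parent, and put $\delta_{\nu_j}:=100^{-j}$. Let $|\nu|$ be the length of $\nu$.

\begin{lemma}\label{lcode}
Let $S:Z\to X$ be bounded. Suppose that vectors $u_{\nu,m}\in Z$ are given for inner $\nu$ and $m\in\IN$. Put $u_{\nu,\infty}:=0$, $w_{(k)}:=0$ and $w_{\nu m}:=w_\nu-u_{\nu,m}$. Assume that
\begin{enumerate}
\item[(a)] $\|u_{\nu,m}\|\leq\delta_\nu$,
\item[(b)] $\|u_{\nu,m}-u_{\nu,m'}\|\geq\delta_\nu/5$ for distinct $m,m'\in\IN\cup\{\infty\}$,
\item[(c)] $\|Sw_\nu\|\leq\delta_\nu$ for all nodes $\nu$.
\end{enumerate}
Define
\[y(p):=\sum_{\nu\ {\rm inner}}(-1)^{|\nu|}\,u_{\nu,m_\nu(p)}\,.\]
Then, uniformly in the given data, $Sy(p)$ can be computed from $p$, and all the values $m_\nu(p)$ can be computed from any name of $y(p)$.
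\end{lemma}

\pproof The series converges by (a). Let $\chi_\nu=1$ if $p\in P_\nu$ and $\chi_\nu=0$ otherwise. For inner $\nu$ exactly one of $\chi_\nu,\chi_{\nu0},\chi_{\nu1},\ldots$ equals $1$. Therefore
\[u_{\nu,m_\nu(p)}=w_\nu-\chi_\nu w_\nu-\sum_m\chi_{\nu m}w_{\nu m}\,.\]
Apply $S$, multiply by $(-1)^{|\nu|}$ and sum over all inner $\nu$. By (c) the resulting series converges absolutely in $X$, so we may rearrange it.

If $\nu$ is inner and not a root, the term $\chi_\nu Sw_\nu$ occurs twice with opposite signs, once for $\nu$ and once for its parent. If $\nu$ is a root, then $w_\nu=0$. Hence
\begin{equation}\label{etel}
Sy(p)=\sum_{\nu\ {\rm inner}}(-1)^{|\nu|}\,Sw_\nu+\sum_{\nu\ {\rm leaf}}(-1)^{|\nu|}\,\chi_\nu\,Sw_\nu\,.
\end{equation}
Only clopen sets are consulted on the right, and (c) bounds the tails. So $Sy(p)$ can be computed from $p$.

For the second claim treat the inner nodes in the order of the list. Suppose that $m_{\nu'}(p)$ is known for all inner nodes $\nu'$ before $\nu$. Subtract their terms from $y(p)$ and multiply by $(-1)^{|\nu|}$. By (a) the result is within $\delta_\nu/99$ of $u_{\nu,m_\nu(p)}$. By (b) its distance from every other $u_{\nu,m}$ exceeds $\delta_\nu/10$. So we find $m_\nu(p)$ by searching for an $m\in\IN\cup\{\infty\}$ for which the distance is less than $\delta_\nu/10$.
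\qq

The rank of $S$ provides the vectors.

\begin{lemma}\label{lsep}
Let $\beta$ be less than the rank of $S$, and let $V$ be a convex symmetric $\tau_\beta$-open neighborhood of $0$. Let $q_\beta(w)<\delta/2$, and let $u_1,\ldots,u_l\in Z$. Then there is a rational vector $u$ with
\[\|u\|<\delta\,,\qquad w-u\in V\,,\qquad \|u-u_i\|>\delta/5\quad(1\leq i\leq l)\,.\]
\end{lemma}

\pproof By the definition of $q_\beta$ there is $u'$ with $\|u'\|<\delta/2$ and $w-u'\in V/2$. Choose functionals $\ell_i$ of norm at most one with $\ell_i(u'-u_i)=\|u'-u_i\|$, and let $F$ be the intersection of their kernels.

Suppose that $\tau_\beta$ agreed with the norm topology on $F$. Then $F$ would be $\tau_\beta$-complete, hence $\tau_\beta$-closed. A closed subspace of finite codimension is topologically complemented, so the two topologies would agree on $Z$. This contradicts the choice of $\beta$. Therefore $F\cap V/2$ is unbounded in norm, and it contains a vector $v$ with $\|v\|=\delta/2$.

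Put $u:=u'+v$. Then $\|u\|<\delta$ and $w-u\in V$. Using $\ell_i$ and the triangle inequality we get
\[\|u-u_i\|\geq\max\{\|u'-u_i\|,\ \delta/2-\|u'-u_i\|\}\geq\delta/4\,.\]
All the required conditions are open in norm, so a nearby rational vector satisfies them too.
\qq

\begin{theorem}\label{tlow1}
If $S$ has rank $\alpha$, then $\EC^\alpha\lec S^{-1}$ by a strong reduction. If $S$, the two spaces and $\alpha$ are computable, the reduction is computable from a list of the true inequalities $q_\beta(d)<\delta$, where $d$ and $\delta$ are rational and $\beta+1<\alpha$. In particular no oracle is needed for $\alpha=1$.
\end{theorem}

\pproof Apply Lemma~\ref{lforest} to the sets $P_k=\{p\mid p_k\notin U_{1+\beta_k}\}$. All the ordinals $\beta_\nu$ are less than $\alpha$. We choose the vectors of Lemma~\ref{lcode} by recursion on $|\nu|$, maintaining
\begin{equation}\label{einv}
q_{\beta_\nu}(w_\nu)<\delta_\nu/2\qquad\mbox{for inner }\nu\,.
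\end{equation}
This holds for roots, where $w_\nu=0$. Given an inner node $\nu$, put
\[V_m:=\{v\mid \|Sv\|<\delta_{\nu m}\ \mbox{ and }\ q_{\beta_{\nu m}}(v)<\delta_{\nu m}/2\}\,,\]
omitting the second condition if $\nu m$ is a leaf. Since $\beta_{\nu m}+1\leq\beta_\nu$, the set $V_m$ is $\tau_{\beta_\nu}$-open.

For $m=0,1,\ldots$ apply Lemma~\ref{lsep} to $\beta_\nu$, $V_m$, $w_\nu$, $\delta_\nu$ and the vectors $0,u_{\nu,0},\ldots,u_{\nu,m-1}$, and call the result $u_{\nu,m}$. Then (a) and (b) hold. The condition $w_{\nu m}\in V_m$ gives (c) and (\ref{einv}) for $\nu m$.

By Lemma~\ref{lcode} we can compute $Sy(p)$ from $p$, apply $S^{-1}$, and recover all $m_{(k)}(p)$ from the answer. Finally, $\EC^\alpha(p)(k)=1$ if and only if $m_{(k)}(p)\neq\infty$. Each $u_{\nu,m}$ can be found by a search among rational vectors. The search uses only the norms of $Z$ and $X$ and the inequalities listed in the theorem.
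\qq

Together with Theorem~\ref{tup} this proves Theorem~\ref{tmain}(1).

\section{The lower bound for affine operators}\label{sec6}

Let $T:C\to Y$ be an affine operator of level $\alpha\geq1$. Fix $x_*\in C$. Subtracting a constant from $T$, we may assume $T(x_*)=0$. First we encode single bits.

\begin{lemma}\label{lbit}
For every $k$ there are a continuous map $\varphi_k:\Can\to C$, a rational vector $y_k\in Y$ and a rational $r_k>0$ such that
\[\|T\varphi_k(p)-y_k\|\leq r_k\ \mbox{ if }p\notin U_{1+\beta_k}\,,\qquad\|T\varphi_k(p)-y_k\|\geq2r_k\ \mbox{ if }p\in U_{1+\beta_k}\,.\]
\end{lemma}

\pproof Since $\beta_k<\alpha$, there is an open $V\subseteq Y$ such that $T^{-1}(V)$ is not $\bS_{1+\beta_k}$ in $C$. For rational $y,r$ such that the open ball of radius $2r$ around $y$ lies in $V$, consider the Borel sets
\[A=\{x\in C\mid\|Tx-y\|\leq r\}\,,\qquad A'=\{x\in C\mid\|Tx-y\|\geq2r\}\,.\]
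The sets $A$ cover $T^{-1}(V)$, and $C\setminus A'\subseteq T^{-1}(V)$. If each $A$ were contained in a $\bS_{1+\beta_k}$ set missing $A'$, the union of these sets would meet $C$ exactly in $T^{-1}(V)$. So Fact~\ref{flsr} applies to one of the pairs.
\qq

It is not enough to mix these instances with rapidly decreasing weights. The value $T\varphi_k(p_k)$ is known only roughly even when the $k$-th bit is known, and the error hides all later bits. We therefore switch each instance on or off according to a parameter $G\in\Can$. Put
\[x(p,G):=\sum_k2^{-k-1}\big(G(k)\,\varphi_k(p_k)+(1-G(k))\,x_*\big)\in C\,.\]
This is continuous in $(p,G)$ because $C$ is bounded. The function
\begin{equation}\label{eF}
F(p,G):=T(x(p,G))=\sum_k2^{-k-1}\,G(k)\,T\varphi_k(p_k)
\end{equation}
is Borel, and for fixed $p$ it is continuous in $G$.

Fact~\ref{fss} concerns binary sequences, so we convert points of $Y$ into such sequences. Let $(d_i)_i$ be the rational vectors of $Y$. For $t\in\Can$ let $\bar t:=1+\sum_nt(n)2^{-n-1}$, and define $s=s(p,G,t)\in 2^{\IN\times\IN}$ by
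\[s(i,j)=1\iff\|F(p,G)-d_i\|<\bar t\,2^{-j}\,.\]
Call $(p,G,t)$ {\em regular} if $\|F(p,G)-d_i\|\neq\bar t\,2^{-j}$ for all $i,j$. Fix an oracle $z_*$ that computes $z_\alpha$, the sequences $(y_k)_k$ and $(r_k)_k$, and the linear operations and norm on the $d_i$. For a regular triple, $s$ can be computed from $z_*$, $t$ and any name of $F(p,G)$.

\begin{lemma}\label{lgen}
For every $z\geq_Tz_*$ there is a regular triple $(p,G,t)$ with $p\leq_Tz$ such that
\[s(p,G,t)\not\leq_T(z\oplus G\oplus t)^{(\beta)}\qquad\mbox{for all }\beta<\alpha\,.\]
\end{lemma}

\pproof By Fact~\ref{fjump} choose $p\leq_Tz$ with $z^{(\alpha)}\leq_Tz\oplus\EC^\alpha(p)$. Put $v_k:=T\varphi_k(p_k)$. For each $G$ only countably many $t$ give an irregular triple, so comeager many pairs $(G,t)$ give a regular one. By Fact~\ref{fgen} it suffices to show that for all $\beta<\alpha$ and $e\in\IN$ the Borel set
\[W:=\{(G,t)\mid\Phi_e^{z^{(\beta)}\oplus G\oplus t}=s(p,G,t)\}\]
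is meager.

Suppose not. Then $W$ is comeager in a basic open set $O$, which we may take to be determined by the first $n$ bits of $G$ and of $t$. Let $k\geq n$. For a finite or infinite binary sequence $\sigma$ of length greater than $k$, write $\sigma_0$ and $\sigma_1$ for the results of setting its $k$-th bit to $0$ and to $1$. Flipping the $k$-th bit of $G$ is a homeomorphism of $O$. Hence
\[W_k:=\{(G,t)\in O\mid(G_0,t)\in W\mbox{ and }(G_1,t)\in W\}\]
is comeager in $O$.

Given $k\geq n$ and $j$, use $z^{(\beta)}$ to search for indices $i_0,i_1$ and finite strings $\sigma,\sigma'$, extending those that determine $O$ and with $|\sigma|>k$, such that
\[\Phi_e^{z^{(\beta)}\oplus\sigma_l\oplus\sigma'}(i_l,j)=1\qquad(l=0,1)\,.\]
The search succeeds, as long initial segments of any element of $W_k$ show. Whatever strings it finds extend to some $(G,t)\in W_k$. For this $G$ we have $\|F(p,G_l)-d_{i_l}\|<2^{1-j}$ for $l=0,1$. By (\ref{eF}), $F(p,G_1)-F(p,G_0)=2^{-k-1}v_k$. Therefore
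\[\|d_{i_1}-d_{i_0}-2^{-k-1}v_k\|<2^{2-j}\,.\]
So $z^{(\beta)}$ computes the sequence $(v_k)_{k\geq n}$. Comparing $\|v_k-y_k\|$ with $3r_k/2$, it computes all but finitely many bits of $\EC^\alpha(p)$. This gives $z^{(\alpha)}\leq_Tz^{(\beta)}$, which is impossible.
\qq

The last step is the game argument of Lutz \cite{Lut23}, adapted to values in $Y$.

\begin{theorem}\label{tlow2}
If $T$ is an affine operator of level $\alpha$, then $\EC^\alpha\lec T$.
\end{theorem}

\pproof Consider the following game. Player II first announces $e\in\IN$. Then the players alternate, Player I producing $a\in\Can$ and Player II producing $p,G,t,b\in\Can$, bit by bit. Player II wins if $(p,G,t)$ is regular and
\begin{equation}\label{ewin}
\Phi_e^{s(p,G,t)\oplus p\oplus G\oplus t\oplus b}=\EC^\alpha(a)\,.
\end{equation}
The winning condition is Borel, so one of the players has a winning strategy.

Suppose that Player I has one. Let $z$ be the join of this strategy with $z_*$. Take $(p,G,t)$ from Lemma~\ref{lgen}, and put $s:=s(p,G,t)$ and $c:=z\oplus G\oplus t$. By Fact~\ref{fss} there is $g$ with $(c\oplus g)^{(\alpha)}\leq_Ts\oplus c\oplus g$. Let $b:=z\oplus g$.

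Let $a_e$ be the reply of the strategy when Player II announces $e$ and plays $p,G,t,b$. Then $a_e$ is computable from $c\oplus g$, uniformly in $e$. By Fact~\ref{fjump}, $\EC^\alpha(a_e)$ is computable from $(c\oplus g)^{(\alpha)}$, uniformly in $e$. Hence there is a computable function $h$ with
\[\Phi_{h(e)}^{s\oplus p\oplus G\oplus t\oplus b}=\EC^\alpha(a_e)\qquad\mbox{for all }e\,.\]
By the recursion theorem there is $e$ with $\Phi_e=\Phi_{h(e)}$. With this $e$ Player II defeats the strategy, a contradiction.

So Player II has a winning strategy. It provides a fixed $e$ and a continuous map $a\mapsto(p,G,t,b)$. Given $a$, apply $T$ to $x(p,G)$. From any name of the answer compute $s(p,G,t)$, using regularity. Then (\ref{ewin}) yields $\EC^\alpha(a)$.
\qq

This completes the proof of Theorem~\ref{tmain}. By Fact~\ref{fjump} it has the following consequence for Turing degrees.

\begin{corollary}\label{ccone}
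Let $f$ be one of the problems in Theorem~\ref{tmain}, with ordinal $\alpha$. For all $z$ above a fixed oracle, $f$ maps $z$-computable points to $z^{(\alpha)}$-computable points. Moreover there is a $z$-computable point $x$ such that every name of $f(x)$, together with $z$, computes $z^{(\alpha)}$.
\end{corollary}

\section{Examples}\label{sec7}

We begin with equations. An operator on $\ell_1$ is named by its columns and a bound on its norm. Let ${\rm Inv}$ be the problem of finding $S^{-1}x$ from an injective operator $S$ on $\ell_1$ and a point $x$ of its range.

Let ${\rm UC}_{\IN^\IN}$ be the problem of finding the path through a tree on $\IN$ that has exactly one path. Kihara, Marcone and Pauly \cite{KMP20} showed that it is Weihrauch equivalent both to $\Delta^1_1$-comprehension and to arithmetical transfinite recursion along a given well-order.

\begin{theorem}\label{tex1}\hfill
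\begin{enumerate}
\item For every computable successor ordinal $\alpha$ there is a computable injective operator $S$ on $\ell_1$ with $S^{-1}\equiv_W\EC^\alpha$. In particular, for some computable $x$ the solution of $Sz=x$ has Turing degree ${\bf 0}^{(\alpha)}$.
\item ${\rm Inv}\equiv_W{\rm UC}_{\IN^\IN}$.
\item There is a computable injective operator $S'$ on $\ell_1$ of rank $1$ such that $\EC<_WS'^{-1}<_W\EC^2$.
\end{enumerate}
\end{theorem}

\pproof Take any forest, and index the unit vectors $e_\nu$ of $\ell_1$ by the nodes that are not roots. Write $\nu^-$ for the parent of $\nu$. For $z\in\ell_1$ put $a_\nu:=z_\nu/\delta_{\nu^-}$ and
\begin{equation}\label{eS}
(Sz)_\nu:=\delta_\nu^2\Big(\sum_ma_{\nu m}-a_\nu\Big)\,,
\end{equation}
where the sum is empty if $\nu$ is a leaf. With the convention $e_\nu=0$ for roots, the columns are
\[Se_{\nu m}=\delta_\nu e_\nu-\delta_{\nu m}^2\delta_\nu^{-1}e_{\nu m}\,.\]
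They have norm at most $2\delta_\nu$, so $S$ is bounded and computable from the forest. It is injective, because (\ref{eS}) determines the $a_\nu$ by recursion from the leaves.

Let $u_{\nu,m}:=\delta_\nu e_{\nu m}$. Induction on $|\nu|$ gives $Sw_\nu=\delta_\nu^2e_\nu$. So the hypotheses of Lemma~\ref{lcode} hold.

1. Let $\alpha=\beta+1$, and use the computable forest from the proof of Theorem~\ref{tlow1}. Lemma~\ref{lcode} gives $\EC^\alpha\leq_WS^{-1}$.

Conversely, let $r$ be a name of $Sz$. By (\ref{eS}), $a_\nu$ is computable from $r$ if $\nu$ is a leaf. Summing a convergent series costs one jump. So, by effective transfinite recursion, $a_\nu$ is uniformly computable from $r^{(\beta_\nu+1)}$ for every inner node $\nu$ that is not a root. For these nodes $\beta_\nu+1\leq\beta$. Hence all coordinates of $z$ are computable from $r^{(\beta)}$. One more jump gives $z$ as the limit of its truncations in $\ell_1$.

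The last assertion follows by taking $x=Sy(p)$ for a computable $p$ with $\EC^\alpha(p)\equiv_T{\bf 0}^{(\alpha)}$.

2. The statements $\|S^{-1}x-d_i\|<2^{-j}$ are uniformly $\Sigma^1_1$ and $\Pi^1_1$ in $(S,x)$, because the solution is unique. So ${\rm Inv}$ reduces to $\Delta^1_1$-comprehension.

Conversely, consider an instance of arithmetical transfinite recursion with parameter $p$. From its well-order and formula we can compute a Borel code for each bit of the hierarchy, as a predicate of $p$. From these codes we compute a forest by Lemma~\ref{lforest}, then the operator (\ref{eS}), and then $Sy(p)$. By Lemma~\ref{lcode} the solution $y(p)$ yields all the bits.

3. Take the operator $S$ of part 1 for $\alpha=2$, and a computable $p$ with $\EC^2(p)\equiv_T{\bf 0}''$. Define $S'$ as in (\ref{eS}), but omit from the sum every leaf $\nu m$ with $p\notin P_{\nu m}$. This condition is decidable, so $S'$ is computable. As in part 1, $S'$ is injective and $S'^{-1}\leq_W\EC^2$.

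An inner node that is not a root has only leaves as children, so at most one term remains in each sum. Thus every coordinate of $z$ is a continuous function of $S'z$, and $K_0=B$. The columns of $S'$ have arbitrarily small norm, so the rank is exactly $1$. Theorem~\ref{tlow1} gives $\EC\leq_WS'^{-1}$, and Theorem~\ref{tup} gives $\EC^2\not\leq_WS'^{-1}$.

The vector $y(p)$ vanishes at all omitted leaves. So $S'y(p)=Sy(p)$, which is computable. But every name of $y(p)$ computes ${\bf 0}''$. Hence $S'^{-1}\not\leq_W\EC$.
\qq

Part 3 shows that $\eqc$ cannot be replaced by $\equiv_W$ in Theorem~\ref{tmain}, even for computable operators. We turn to measures.

\begin{theorem}\label{tex2}\hfill
\begin{enumerate}
\item Every countable ordinal is the level of an affine operator on the probability measures on $\Can$.
\item Let $\lambda$ be the uniform measure on $\Can$. Let ${\rm LD}$ map each probability measure $\mu$ on $\Can$ to the density $h\in L^1(\lambda)$ of its absolutely continuous part. Then ${\rm LD}\equiv_W\EC^2$.
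\item Let $K$ be a metrizable Choquet simplex, and let $\mu_x$ be the measure on its extreme points that represents $x\in K$. If the set of extreme points is closed, then $x\mapsto\mu_x$ is continuous. Otherwise it is $\eqc\EC$. This applies to the ergodic decomposition of any continuous map of a compact metric space.
\end{enumerate}
\end{theorem}

\pproof 1. Constant operators have level $0$. For $\alpha\geq1$ let $D_k:=\{p\mid p_k\in U_{1+\beta_k}\}$ and $T(\mu):=(2^{-k}\mu(D_k))_k\in\ell_1$. By induction on $\xi$, the set $\{\mu\mid\mu(D)>r\}$ is $\bS_\xi$ whenever $D$ is. So $T$ is $\bS_{1+\alpha}$-measurable. Applying $T$ to Dirac measures gives $\EC^\alpha\lec T$. By Theorem~\ref{tup} the level is exactly $\alpha$.

2. Let $M_n(x)$ be $2^n$ times the $\mu$-measure of the cylinder of length $n$ containing $x$. Then $M_n\to h$ almost everywhere with respect to $\lambda$. Hence $h=\lim_m\lim_n\min(M_n,m)$, with both limits in $L^1(\lambda)$, and ${\rm LD}\leq_W\EC^2$.

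For the converse take for $U_2$ the set of sequences with finitely many ones. Given $p$, give mass $2^{-k-1}$ to the cylinder of $0^k1$. After this prefix let the bits be independent, the $i$-th being $0$ if $p_k(i)=1$ and fair otherwise. This measure is computable from $p$. On the $k$-th cylinder it is absolutely continuous if $p_k\in U_2$, and singular otherwise. So the integral of $h$ over that cylinder is $2^{-k-1}$ or $0$ accordingly.

3. The map $x\mapsto\mu_x$ is affine. It is continuous exactly when the set of extreme points is closed, and $x\mapsto\int f\,{\rm d}\mu_x$ is upper semicontinuous for every continuous convex $f$ \cite[Chapter~II]{Alf71}. Differences of such $f$ are uniformly dense in the continuous functions on $K$. So the level is at most $1$, and Theorem~\ref{tmain}(2) applies.
\qq

\section{Final remarks}\label{sec8}

The hypothesis on countable convex combinations is needed. Consider the finitely supported sequences of $\ell_1$-norm at most $1$, as a subset of $\ell_2$. The sum of the coordinates is a bounded affine Borel function on this set, and it is discontinuous. It maps $z$-computable points to $z$-computable points for every $z$, so $\EC$ does not reduce to it.

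The closest general results concern arbitrary Borel functions. Solecki's dichotomy \cite{Sol98} has been extended to all countable levels by Lutz \cite{Lut23}, and in a stronger form in work announced by Marks and Montalb\'an. It says that a Borel function either splits into countably many pieces of lower class or lies above the corresponding jump. Kihara \cite{Kih15} introduced the Shore-Slaman theorem into this subject, and it was extended to Polish spaces in \cite{GKN21}. The dichotomy alone does not determine the degree of a function, because the first alternative leaves room for many intermediate degrees. In \cite{DDW22,Kih22} these are removed by allowing countably many parallel calls in a reduction. Lemma~\ref{lgen} shows that for affine operators the first alternative cannot occur below the level, so that a single call suffices. Theorem~\ref{tmain} is analogous to the result of Csima and Harrison-Trainor \cite{CH17} on degrees of categoricity on a cone.

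For equations, the connection between the rank and Borel classes is due to Saint-Raymond \cite{SR76}, and the case $\alpha=1$ of Theorem~\ref{tlow1} is essentially Brattka's theorem \cite{Bra99,Bra05}. What Section~\ref{sec5} adds is that one solution can be made to contain the whole $\alpha$-th jump. Well-founded trees were used to produce long sequences of derived sets in $\ell_1$ by Humphreys and Simpson \cite{HS96}. In connection with Theorem~\ref{tex2}, Colbrook \cite{Col21} showed that the Lebesgue decomposition of spectral measures needs two limits, and Hoyrup \cite{Hoy13} studied the non-computability of the ergodic decomposition.

The proof in Section~\ref{sec6} uses determinacy and does not produce an explicit oracle. We leave open whether a hyperarithmetical oracle suffices for every effectively Borel affine operator.

\begin{thebibliography}{HRW12}

\bibitem[AK00]{AK00} C.~J. Ash and J.~F. Knight. {\em Computable Structures and the Hyperarithmetical Hierarchy}. North-Holland, 2000.

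\bibitem[Alf71]{Alf71} E.~M. Alfsen. {\em Compact Convex Sets and Boundary Integrals}. Springer, 1971.

\bibitem[Ban32]{Ban32} S.~Banach. {\em Th\'eorie des op\'erations lin\'eaires}. Warsaw, 1932.

\bibitem[BGP21]{BGP21} V.~Brattka, G.~Gherardi and A.~Pauly. Weihrauch complexity in computable analysis. In {\em Handbook of Computability and Complexity in Analysis}. Springer, 2021.

\bibitem[Bra99]{Bra99} V.~Brattka. Computable invariance. {\em Theoret. Comput. Sci.} 210, 1999.

\bibitem[Bra05]{Bra05} V.~Brattka. Effective Borel measurability and reducibility of functions. {\em Math. Log. Quart.} 51, 2005.

\bibitem[CH17]{CH17} B.~F. Csima and M.~Harrison-Trainor. Degrees of categoricity on a cone via $\eta$-systems. {\em J. Symb. Log.} 82, 2017.

\bibitem[Col21]{Col21} M.~J. Colbrook. Computing spectral measures and spectral types. {\em Comm. Math. Phys.} 384, 2021.

\bibitem[DDW22]{DDW22} A.~Day, R.~Downey and L.~Westrick. Three topological reducibilities for discontinuous functions. {\em Trans. Amer. Math. Soc. Ser. B} 9, 2022.

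\bibitem[GKN21]{GKN21} V.~Gregoriades, T.~Kihara and K.~M. Ng. Turing degrees in Polish spaces and decomposability of Borel functions. {\em J. Math. Log.} 21, 2021.

\bibitem[Hoy13]{Hoy13} M.~Hoyrup. Computability of the ergodic decomposition. {\em Ann. Pure Appl. Logic} 164, 2013.

\bibitem[HRW12]{HRW12} M.~Hoyrup, C.~Rojas and K.~Weihrauch. Computability of the Radon-Nikodym derivative. {\em Computability} 1, 2012.

\bibitem[HS96]{HS96} A.~J. Humphreys and S.~G. Simpson. Separable Banach space theory needs strong set existence axioms. {\em Trans. Amer. Math. Soc.} 348, 1996.

\bibitem[Kec95]{Kec95} A.~S. Kechris. {\em Classical Descriptive Set Theory}. Springer, 1995.

\bibitem[Kih15]{Kih15} T.~Kihara. Decomposing Borel functions using the Shore-Slaman join theorem. {\em Fund. Math.} 230, 2015.

\bibitem[Kih22]{Kih22} T.~Kihara. Topological reducibilities for discontinuous functions and their structures. {\em Israel J. Math.} 252, 2022.

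\bibitem[KMP20]{KMP20} T.~Kihara, A.~Marcone and A.~Pauly. Searching for an analogue of ${\rm ATR}_0$ in the Weihrauch lattice. {\em J. Symb. Log.} 85, 2020.

\bibitem[LS87]{LS87} A.~Louveau and J.~Saint-Raymond. Borel classes and closed games: Wadge-type and Hurewicz-type results. {\em Trans. Amer. Math. Soc.} 304, 1987.

\bibitem[Lut23]{Lut23} P.~Lutz. The Solecki dichotomy and the Posner-Robinson theorem are almost equivalent. Preprint, 2023.

\bibitem[Mac77]{Mac77} J.~M. MacIntyre. Transfinite extensions of Friedberg's completeness criterion. {\em J. Symb. Log.} 42, 1977.

\bibitem[Mar75]{Mar75} D.~A. Martin. Borel determinacy. {\em Ann. of Math.} 102, 1975.

\bibitem[PR89]{PR89} M.~B. Pour-El and J.~I. Richards. {\em Computability in Analysis and Physics}. Springer, 1989.

\bibitem[Sol98]{Sol98} S.~Solecki. Decomposing Borel sets and functions and the structure of Baire class 1 functions. {\em J. Amer. Math. Soc.} 11, 1998.

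\bibitem[SR76]{SR76} J.~Saint-Raymond. Espaces \`a mod\`ele s\'eparable. {\em Ann. Inst. Fourier} 26, 1976.

\bibitem[SS99]{SS99} R.~A. Shore and T.~A. Slaman. Defining the Turing jump. {\em Math. Res. Lett.} 6, 1999.

\bibitem[Wei00]{Wei00} K.~Weihrauch. {\em Computable Analysis}. Springer, 2000.

\end{thebibliography}

\end{document}
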